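\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.9cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\IP}{\operatorname{IP}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\M}{\mathbb M}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\Notind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\mathchardef
\nn="3236\hss$#1\nn$\kern1.4\wd0\hss}\hbox to 0pt{\hss$#1\mid$\hss}\lower.9\ht0
\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}
\def\nind{\mathop{\mathpalette\Notind{}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
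\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title{Stable forking fails in trivial theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a trivial simple theory whose forking relation has the independence property, so stable forking fails even for trivial theories. The theory is $2$-dependent and is a reduct of a theory with stable forking. We also show that the forking relation is stable in trivial theories which are supersimple or totally trivial.
\end{abstract}

\maketitle

\section{Introduction}

A simple theory has \emph{stable forking} if each instance of forking is witnessed by a stable formula (see Definition~\ref{def:basic}). Hart, Kim and Pillay conjectured in 1996 that every simple theory has this property (see \cite{Kim01,KP01}). The conjecture was verified for one-based theories eliminating hyperimaginaries \cite{Kim01}, for $\omega$-categorical supersimple CM-trivial theories \cite{PW}, and for certain types of SU-rank two \cite{Peretz,Brower}; see also \cite{CP,Mutchnik}. It was recently refuted by Freitag and Mutchnik \cite{FM}. Their counterexample is a vector space over a division ring built from the random bipartite graph, and the instability comes from linear dependence over that ring.

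It remains to determine which restrictions on the geometry of forking are sufficient for stable forking. A basic restriction is \emph{triviality} \cite{Goode}: any three pairwise independent tuples are independent. It excludes all infinite definable groups, and by a theorem of Tong \cite[Theorem~2.18]{Tong} it is equivalent in simple theories to each of its higher-arity versions. To our knowledge, it was open whether trivial simple theories have stable forking. We show that they need not.

\begin{theorem*}
There is a complete theory $T$ in a finite binary relational language with the following properties.
\begin{enumerate}
\item $T$ is simple and trivial.
\item There are elements $a\nind b$ such that every formula $\varphi(x;y)$ for which $\varphi(x;b)$ belongs to $\tp(a/b)$ and forks over $\varnothing$ has the independence property. The same is true over every base set, with parameters from the base allowed in $\varphi$.
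\item $T$ is $2$-dependent, and it is a reduct of a simple theory with stable forking.
\end{enumerate}
\end{theorem*}

In particular, stable forking is not preserved by reducts. The closest earlier result is that of \cite{FM}, where the random bipartite graph is also coded into the forking relation, but the theory is not trivial. Our construction is combinatorial and does not use that example. It follows the method of Evans \cite{EvansAmple,EvansTrivial}, who obtained stable structures with complicated forking by forgetting the directions in digraphs of bounded out-degree. Evans used this method to destroy triviality. Here the restriction on the directions depends on a random graph, and it is chosen so that triviality survives.

The construction works in every arity. For each $k\geq1$ we obtain a $(k+1)$-dependent simple theory $T_k$ with an instance of forking $a\nind b_1\ldots b_k$ which is witnessed by no $k$-dependent formula $\varphi(x;y_1,\ldots,y_k)$ (Theorem~\ref{thm:main}). Thus the conjecture cannot be repaired by asking for witnesses at some fixed level of Shelah's hierarchy of $k$-dependence \cite{Shelah,CPT}. The theory $T$ above is $T_1$.

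A model of $T_1$ consists of points, lines, an incidence relation, and a random bipartite graph $R$ on the points. We require that the incidences can be directed so that each point has at most one outgoing arrow, and a line has arrows to two points only if they are adjacent in $R$. The directions are not part of the language. They determine a closure operator which controls both types and forking (Lemma~\ref{lem:reduct} and Proposition~\ref{prop:forking}). If a line carries two adjacent points, both arrows may leave the line, which then need not belong to the closure of the pair. If the points are not adjacent, the line is forced into the closure. This makes forking unstable. On the other hand, each constraint on the directions involves only two arrows. As for the solutions of any instance of $2$-SAT \cite{Schaefer}, the majority of three permitted choices is therefore permitted, and this gives triviality (Lemma~\ref{lem:majority}).

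Section~\ref{sec:optimality} shows that two natural strengthenings of the theorem are impossible. The forking relation is stable in every totally trivial simple theory (Proposition~\ref{prop:totally-trivial}) and in every trivial supersimple theory (Proposition~\ref{prop:supersimple}).

\subsection*{AI Statement}
The results and the text of this paper were produced by an AI system.

\section{Forking and oriented configurations}

Given a complete theory $T$, we work in a monster model $\M$, and all sets of parameters are small. We write $XY$ for $X\cup Y$ and $\ind$ for non-forking independence. Our reference for simple theories is \cite{Wagner}.

\begin{defn}\label{def:basic}
Let $T$ be simple.
\begin{enumerate}
\item $T$ has \emph{stable forking} if, whenever $a\nind_C b$ for finite tuples $a,b$, there are a stable parameter-free formula $\varphi(x;y)$ and a tuple $d$ from $Cb$ such that $\varphi(x;d)$ belongs to $\tp(a/Cb)$ and forks over $C$.
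\item $T$ is \emph{trivial} if $a\ind_C bb'$ whenever $a,b,b'$ are pairwise independent over $C$.
\item $T$ is \emph{totally trivial} if $a\ind_C bb'$ whenever $a\ind_C b$ and $a\ind_C b'$.
\end{enumerate}
\end{defn}

\begin{remark}\label{rem:trivial}
In a trivial theory, every pairwise independent finite family is independent, by induction on its size. Triviality also passes to imaginaries. Indeed, suppose that imaginaries $a,b,b'$ are pairwise independent over $C$. Take a model $M$ with $C\subseteq M^{\mathrm{eq}}$ and $M\ind_C abb'$. Then $a,b,b'$ are pairwise independent over $M$. This remains true if we replace $a$ by a real representative independent from $bb'$ over $Ma$, and then do the same for $b$ and $b'$. Hence $a\ind_M bb'$, and so $a\ind_C bb'$.
\end{remark}

\begin{defn}
A formula $\varphi(x;y_1,\ldots,y_k)$ has $\IP_k$ if for each $m<\omega$ there are tuples $b^i_j$ ($1\leq i\leq k$, $j<m$) and $a_S$ ($S\subseteq m^k$) such that $\varphi(a_S;b^1_{j_1},\ldots,b^k_{j_k})$ holds exactly when $(j_1,\ldots,j_k)\in S$. Otherwise it is \emph{$k$-dependent}. A theory is $k$-dependent if all of its formulas are.
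\end{defn}

Thus $\IP_1$ is the independence property, which implies instability. We identify forking by means of the Kim--Pillay theorem.

\begin{fact}[{\cite[Theorem~4.2]{KP97}}]\label{fact:KP}
Suppose that $\ind^*$ is an automorphism-invariant ternary relation on small subsets of $\M$, with $X\ind^*_Z Y$ equivalent to $X\ind^*_Z YZ$, which has the following properties.
\begin{itemize}
\item \emph{Symmetry:} $X\ind^*_Z Y$ implies $Y\ind^*_Z X$.
\item \emph{Finite character:} $X\ind^*_Z Y$ if and only if $X_0\ind^*_Z Y_0$ for all finite $X_0\subseteq X$ and $Y_0\subseteq Y$.
\item \emph{Transitivity:} for $Z\subseteq Y\subseteq W$, we have $X\ind^*_Z W$ if and only if $X\ind^*_Z Y$ and $X\ind^*_Y W$.
\item \emph{Extension:} for all $X,Y,Z$ there is $X'\equiv_Z X$ with $X'\ind^*_Z Y$.
\item \emph{Local character:} for finite $X$ and any $Y$ there is $Z\subseteq Y$ with $|Z|\leq|T|$ and $X\ind^*_Z Y$.
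\item \emph{Independence theorem:} if $M$ is a model, $Y\ind^*_M W$, $X_0\ind^*_M Y$, $X_1\ind^*_M W$ and $X_0\equiv_M X_1$, then there is $X\ind^*_M YW$ with $X\equiv_{MY}X_0$ and $X\equiv_{MW}X_1$.
\end{itemize}
Then $T$ is simple and $\ind^*$ is non-forking independence.
\end{fact}

\subsection{Configurations and orientations}
Fix $k\geq1$. The language $\mathcal L$ consists of unary predicates $P_0,\ldots,P_k,\Lambda$, a $(k+1)$-ary relation $R$ and a binary relation $I$.

\begin{defn}
A \emph{configuration} is a possibly empty $\mathcal L$-structure which is partitioned by $P_0,\ldots,P_k,\Lambda$, in which $R\subseteq P_0\times\cdots\times P_k$, and in which $I$ is a symmetric relation holding only between elements of $P_0\cup\cdots\cup P_k$ (the \emph{points}) and elements of $\Lambda$ (the \emph{lines}). An \emph{incidence} is an unordered pair satisfying $I$.

A set $S$ of elements incident with $v$ is \emph{admissible at $v$} if one of the following holds.
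\begin{enumerate}
\item $v$ is a point and $|S|\leq1$.
\item $v$ is a line, $S$ has at most one element in each $P_i$, and if $S$ meets every $P_i$ then the corresponding tuple belongs to $R$.
\end{enumerate}
An \emph{orientation} assigns a direction to every incidence, turning it into an \emph{arrow}, so that for each $v$ the set $\out(v)$ of endpoints of arrows leaving $v$ is admissible at $v$.
\end{defn}

Subsets of admissible sets are admissible. Hence an orientation restricts to every subset, and it remains an orientation if some incidences are deleted. A subset $A$ of an oriented configuration is \emph{closed} if $\out(v)\subseteq A$ for all $v\in A$.

\begin{defn}
A subset $A$ of a configuration $B$ is \emph{strong} in $B$, written $A\leq B$, if $A$ is closed in some orientation of $B$.
\end{defn}

\begin{lemma}\label{lem:strong}
Let $B$ be a configuration which has an orientation.
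\begin{enumerate}
\item Suppose that $A$ is closed in an orientation of $B$. Redirect the incidences inside $A$ according to any given orientation of $A$. The result is an orientation of $B$ in which $A$ is closed.
\item If $A\leq B$, then $A\cap X\leq X$ for all $X\subseteq B$. Conversely, if $A\subseteq B$ and $A\cap X\leq X$ for all finite $X\subseteq B$, then $A\leq B$.
\item If $A\leq A'\leq B$, then $A\leq B$.
\item Intersections and directed unions of strong subsets of $B$ are strong.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $v\notin A$ the set $\out(v)$ is unchanged. For $v\in A$ it is the set given by the chosen orientation of $A$.

(2) The first assertion follows by restriction. The second follows from compactness of the space of all assignments of directions, since a failure of admissibility or of closedness is witnessed by finitely many arrows.

(3) Apply (1) to $A'$ and an orientation of $A'$ in which $A$ is closed.

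(4) If $A,A'\leq B$, then $A\cap A'\leq A'\leq B$ by (2), so finite intersections are strong by (3). On a finite set $X$, an arbitrary intersection agrees with a finite subintersection, and a directed union agrees with one of its members. Now use (2).
\end{proof}

\subsection{Amalgams and majorities}
Let $B$ and $D$ be configurations inducing the same structure on $A=B\cap D$. An \emph{amalgam of $B$ and $D$ over $A$} is a configuration on $B\cup D$ which extends both and has no incidence between $B\setminus A$ and $D\setminus A$. The relation $R$ may be chosen arbitrarily on the tuples in $P_0\times\cdots\times P_k$ which meet both of these differences.

\begin{lemma}\label{lem:amalgam}
Let $N$ be an amalgam of $B$ and $D$ over $A$.
\begin{enumerate}
\item If $A\leq B$, then every orientation of $D$ extends to an orientation of $N$ in which $D$ is closed.
\item Suppose that $N$ has an orientation, $A\subseteq B'\leq B$ and $A\subseteq D'\leq D$. Then $B'\cup D'\leq N$.
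\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix an orientation of $B$ in which $A$ is closed, and use it on the incidences which meet $B\setminus A$. An element of $B\setminus A$ then has the same outgoing arrows as in $B$, and an element of $D$ has the same outgoing arrows as in $D$.

(2) The configuration $N$ is also an amalgam of $B$ and $B'\cup D$ over $B'$, so $B'\cup D\leq N$ by (1). Likewise $B'\cup D$ is an amalgam of $D$ and $B'\cup D'$ over $D'$, so $B'\cup D'\leq B'\cup D$. Conclude by Lemma~\ref{lem:strong}(3).
\end{proof}

The next lemma is where the case $k=1$ differs from the others.

\begin{lemma}[Majority]\label{lem:majority}
Let $k=1$, and let $A_0,A_1,A_2$ be subsets of a configuration $B$. If $A_0\cup A_1$, $A_0\cup A_2$ and $A_1\cup A_2$ are strong in $B$, then so is $A_0\cup A_1\cup A_2$.
\end{lemma}

\begin{proof}
For each of the three unions, choose an orientation of $B$ in which it is closed. Give every incidence the direction which it has in at least two of these orientations.

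Consider two distinct arrows leaving an element $v$ in the resulting assignment. Each occurs in at least two of the three orientations, so they occur together in one of them. Thus every two-element subset of $\out(v)$ is admissible at $v$. For $k=1$ this implies that $\out(v)$ is admissible. Hence the assignment is an orientation.

Finally, let $u\in A_i$ be incident with some $v\notin A_0\cup A_1\cup A_2$. Two of the three unions contain $A_i$, and in the corresponding orientations the arrow goes from $v$ to $u$. It therefore does so in the majority orientation, and $A_0\cup A_1\cup A_2$ is closed.
\end{proof}

\section{The theories and their forking}

\subsection{The oriented theory}
Expand $\mathcal L$ to $\mathcal L^+$ by adding a unary function symbol $f_Q$ for each $Q\in\{P_0,\ldots,P_k,\Lambda\}$. In an oriented configuration, let $f_Q(v)$ be the element of $\out(v)\cap Q$ if there is one, and $v$ otherwise. These functions determine both $I$ and the orientation. Oriented configurations form an elementary class, and their $\mathcal L^+$-substructures are their closed subsets.

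Call an injection between configurations a \emph{weak embedding} if it preserves the unary predicates, $R$ and $\neg R$. Let $T_k^+$ be the theory whose models are the oriented configurations $M$ satisfying the following axiom for every finite oriented configuration $B$ and every closed $A\subseteq B$:
\begin{equation}\label{eq:axiom}
\parbox{0.82\textwidth}{every weak embedding $A\to M$ extends to a weak embedding $g:B\to M$ such that $\out(g(v))=g(\out(v))$ for all $v\in B\setminus A$.}
\end{equation}

\begin{lemma}\label{lem:oriented}
The theory $T_k^+$ is consistent and complete, and it eliminates quantifiers. If $M\models T_k^+$ is $\kappa$-saturated and $A$ is closed in an oriented configuration $B$ with $|B|<\kappa$, then every $\mathcal L^+$-embedding $A\to M$ extends to $B$.
\end{lemma}

\begin{proof}
Consider an instance of \eqref{eq:axiom} over an oriented configuration $M$. Adjoin a copy of $B\setminus A$ to $M$, and copy from $B$ the tuples of $R$ which meet $B\setminus A$ and the arrows which leave its elements. This gives an oriented configuration in which $M$ is closed and the instance is satisfied. It remains satisfied in all $\mathcal L^+$-extensions. The union of a suitable chain is therefore a model of $T_k^+$.

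Now let $g:A\to M$ be as in the second assertion, and put $x_v=g(v)$ for $v\in A$. Consider the partial type in the variables $(x_v)_{v\in B\setminus A}$ which says that $v\mapsto x_v$ is a weak embedding and that
\[
 f_Q(x_v)=x_{f_Q(v)}\qquad\text{for all }v\in B\setminus A\text{ and all }Q.
\]
Any realization gives the required embedding. A finite part of this type involves the displayed equations only for $v$ in a finite set $X\subseteq B\setminus A$. Choose a finite $Y\subseteq B$ containing $X$, the sets $\out(v)$ for $v\in X$, and all indices occurring in this finite part. Delete from $Y$ all incidences except the arrows leaving $X$. The result is a finite oriented configuration in which $Y\cap A$ is closed, and \eqref{eq:axiom} gives a realization of the finite part. Saturation proves the second assertion.

It follows that the isomorphisms between countable, possibly empty, substructures of two $\aleph_1$-saturated models form a back-and-forth system. This gives completeness and quantifier elimination.
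\end{proof}

Let $\M^+$ be a monster model of $T_k^+$, and write $\langle X\rangle$ for the substructure generated by $X$. As the functions are unary, $\langle XY\rangle=\langle X\rangle\cup\langle Y\rangle$.

\begin{prop}\label{prop:oriented}
The theory $T_k^+$ is simple, totally trivial and $(k+1)$-dependent, and it has stable forking.
\end{prop}

\begin{proof}
We apply Fact~\ref{fact:KP} to the relation $\langle X\rangle\cap\langle Y\rangle\subseteq\langle Z\rangle$. Invariance, symmetry, finite character, transitivity and local character are immediate. For the remaining properties, note that an amalgam of two oriented configurations over a common $\mathcal L^+$-substructure is oriented by the union of the two orientations, and that both factors are closed in it. Also, two closed sets always form an amalgam over their intersection.

For extension, form an amalgam of a copy of $\langle XZ\rangle$ and $\langle YZ\rangle$ over $\langle Z\rangle$, and embed it in $\M^+$ over $\langle YZ\rangle$ by Lemma~\ref{lem:oriented}. For the independence theorem, form an amalgam of a copy of $\langle X_0M\rangle\cong\langle X_1M\rangle$ and $\langle YWM\rangle$ over $M$. Define $R$ between this copy and $\langle YM\rangle$ as for $X_0$, and between this copy and $\langle WM\rangle$ as for $X_1$. These instructions are compatible because $\langle YM\rangle\cap\langle WM\rangle=M$. Embed the amalgam over $\langle YWM\rangle$ and use quantifier elimination.

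Thus $T_k^+$ is simple and the relation above is non-forking. It is visibly totally trivial. If $a\nind_C b$, then $s(a)=t(b)\notin\langle C\rangle$ for some terms $s,t$. The formula $s(x)=t(y)$ is stable. Every solution of $s(x)=t(b)$ depends on $b$ over $C$, so this instance forks over $C$.

Finally, an atomic formula involves at most $k+1$ variables. However its variables are distributed among $k+2$ tuples, one tuple does not occur, so the formula does not have $\IP_{k+1}$. A theory with quantifier elimination is $n$-dependent if its atomic formulas are \cite[Proposition~6.5]{CPT}.
\end{proof}

\subsection{Forgetting the orientation}
Let $\M$ be the reduct of $\M^+$ to $\mathcal L$, and let $T_k$ be its theory. As usual, we may choose $\M^+$ so that $\M$ is also a monster model. From now on, types and automorphisms refer to $\M$. A \emph{strong set} is a strong subset of $\M$. The orientation witnessing this may differ from that of $\M^+$.

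By Lemma~\ref{lem:strong}(4), each set $X$ lies in a least strong set $\cl(X)$, which is the union of the sets $\cl(X_0)$ for finite $X_0\subseteq X$. The operator $\cl$ commutes with automorphisms. Since $\cl(X)\subseteq\langle X\rangle$ is small, every element of $\cl(X)$ has a small orbit over $X$. Hence $\cl(X)\subseteq\acl(X)$, and in particular every elementary submodel is strong.

\begin{lemma}\label{lem:reduct}
\leavevmode
\begin{enumerate}
\item If $A$ is a small strong set and $B$ is a small configuration with $A\leq B$, then $B$ embeds in $\M$ over $A$ with strong image.
\item Every isomorphism between small strong sets is elementary.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $D=\langle A\rangle$, with the orientation induced from $\M^+$. Then $A\leq D$ by Lemma~\ref{lem:strong}(2). We may assume that $B\cap D=A$. Let $N$ be an amalgam of $B$ and $D$ over $A$. By Lemma~\ref{lem:amalgam}(1), the orientation of $D$ extends to $N$ with $D$ closed. By Lemma~\ref{lem:oriented}, we may identify $N$ with a closed subset of $\M^+$. Since $A\leq D$, Lemma~\ref{lem:amalgam}(1) also gives $B\leq N$. Hence $B\leq N\leq\M$.

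(2) Let $g:A\to A'$ be such an isomorphism and let $v\in\M$. Then $A\leq\cl(Av)$. By (1), $g$ extends to an isomorphism from $\cl(Av)$ onto a strong set. The same applies to $g^{-1}$, so these isomorphisms form a back-and-forth system.
\end{proof}

Call two strong sets $A,B$ \emph{free over $C$} if $A\cap B=C$, there is no incidence between $A\setminus C$ and $B\setminus C$, and $A\cup B$ is strong. Lemma~\ref{lem:amalgam}(2) gives the following monotonicity property:
\begin{equation}\label{eq:monotone}
\parbox{0.82\textwidth}{if $A,B$ are free over $C$, then so are any strong sets $A',B'$ with $C\subseteq A'\subseteq A$ and $C\subseteq B'\subseteq B$.}
\end{equation}

\begin{prop}\label{prop:forking}
The theory $T_k$ is simple, and $X\ind_Z Y$ if and only if $\cl(XZ)$ and $\cl(YZ)$ are free over $\cl(Z)$.
\end{prop}

\begin{proof}
We check the hypotheses of Fact~\ref{fact:KP}. Invariance and symmetry are clear. Finite character follows from \eqref{eq:monotone} and the fact that directed unions of strong sets are strong.

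\emph{Transitivity.} Let $Z\subseteq Y\subseteq W$, and put $C=\cl(Z)$, $B=\cl(Y)$, $D=\cl(W)$ and $A=\cl(XZ)$. If $A,D$ are free over $C$, then $A,B$ are free over $C$ by \eqref{eq:monotone}. We may therefore assume the latter when proving either implication. Then $\cl(XY)=A\cup B$. In this situation, freeness of $A,D$ over $C$ and freeness of $A\cup B,D$ over $B$ both say that $A\setminus C$ is disjoint from $D\setminus B$, that there is no incidence between these two sets, and that $A\cup D$ is strong.

\emph{Extension.} Put $A=\cl(XZ)$, $B=\cl(YZ)$ and $C=\cl(Z)$. Let $N$ be an amalgam over $C$ of $B$ and a copy $A'$ of $A$. Both $A'$ and $B$ are strong in $N$, by Lemma~\ref{lem:amalgam}(1). Use Lemma~\ref{lem:reduct}(1) to embed $N$ over $B$ with strong image. Then $A',B$ are free over $C$, and $A'\equiv_C A$ by Lemma~\ref{lem:reduct}(2).

\emph{Local character.} Let $X$ be finite and put $B=\cl(Y)$. Choose an orientation of $\M$ in which $B$ is closed. Let $D$ be the set of elements reachable from $X$ along arrows of this orientation, including $X$ itself. It is countable, so there is a countable $Z\subseteq Y$ with $D\cap B\subseteq C:=\cl(Z)$. By Lemma~\ref{lem:strong}(1), we can redirect the incidences inside $B$ so that $C$ is closed and $B$ remains closed. This does not change the arrows leaving $D\setminus B$, so $A:=C\cup D$ is closed in the new orientation.

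Now $A\cap B=C$ and $A\cup B$ is closed. An incidence between $A\setminus C$ and $B\setminus C$ would give an arrow leaving $A$ or an arrow leaving $B$, so there is none. Thus $A,B$ are free over $C$. By \eqref{eq:monotone}, so are $\cl(XZ)$ and $B$.

\emph{Independence theorem.} Recall that the model $M$ is strong. Put $A_i=\cl(X_iM)$, $B=\cl(YM)$ and $D=\cl(WM)$. An automorphism over $M$ taking $X_0$ to $X_1$ identifies $A_0$ with $A_1$. Let $A$ be a copy of them over $M$ which meets $B\cup D$ only in $M$. Choose an amalgam $N$ of $A$ and $B\cup D$ over $M$ such that the natural maps
\[
 A\cup B\longrightarrow A_0\cup B
 \qquad\text{and}\qquad
 A\cup D\longrightarrow A_1\cup D
\]
are isomorphisms. This is possible because $A_0\cup B$ and $A_1\cup D$ are amalgams over $M$, and the two requirements on $R$ overlap only on $A$, where they agree. The set $B\cup D$ is strong, and both $A$ and $B\cup D$ are strong in $N$. Embed $N$ over $B\cup D$ with strong image. Then $A$ and $B\cup D$ are free over $M$. By \eqref{eq:monotone}, $A\cup B$ and $A\cup D$ are strong. So are $A_0\cup B$ and $A_1\cup D$, by hypothesis. Hence both displayed maps are elementary, by Lemma~\ref{lem:reduct}(2).
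\end{proof}

\section{The failure of stable forking}

The theorem in the introduction is the case $k=1$ of the following.

\begin{theorem}\label{thm:main}
Let $k\geq1$.
\begin{enumerate}
\item $T_k$ is simple and $(k+1)$-dependent. It is a reduct of a totally trivial simple theory with stable forking.
\item For every set $C$ and every $S\subseteq\omega^{k+1}$, there are elements $b^i_j$ $(i\leq k,\ j<\omega)$ such that
\[
 b^0_{j_0}\ind_C b^1_{j_1}\ldots b^k_{j_k}
 \quad\Longleftrightarrow\quad
 (j_0,\ldots,j_k)\in S.
\]
\item For every set $C$ there are elements $a$ and $\bar b=(b_1,\ldots,b_k)$ with $a\nind_C\bar b$ and the following property. If $\varphi(x;y_1,\ldots,y_k)$ is a formula over $C$ such that $\varphi(x;\bar b)$ belongs to $\tp(a/C\bar b)$ and forks over $C$, then $\varphi$ has $\IP_k$. In particular, $T_k$ does not have stable forking.
\item $T_1$ is trivial.
\end{enumerate}
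\end{theorem}

\begin{proof}
Part (1) follows from Propositions~\ref{prop:oriented} and~\ref{prop:forking}, as $(k+1)$-dependence passes to reducts.

For (2) and (3), we may replace $C$ by $\cl(C)\subseteq\acl(C)$. Let $H$ be any small configuration consisting only of points. Form $N_H$ from the disjoint union of $C$ and $H$ by adding one line $\ell$, incident with exactly the points of $H$. No tuple of $R$ meets both $C$ and $H$. We claim that, for $U\subseteq H$,
\begin{equation}\label{eq:one-line}
 C\cup U\cup\{\ell\}\leq N_H,
 \qquad\text{and}\qquad
 C\cup U\leq N_H\ \Longleftrightarrow\ U\text{ is admissible at }\ell.
\end{equation}
For the first assertion, orient $C$ in any way and direct every point of $H$ towards $\ell$. If $U$ is admissible, reversing the arrows between $U$ and $\ell$ gives an orientation in which $C\cup U$ is closed. Conversely, if $C\cup U$ is closed in some orientation, then $U\subseteq\out(\ell)$, so $U$ is admissible.

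In particular $C\leq N_H$. By Lemma~\ref{lem:reduct}(1), we may regard $N_H$ as a strong subset of $\M$. A subset of $N_H$ is then strong in $N_H$ if and only if it is strong in $\M$.

Take $a\in P_0(H)$ and $\bar b\in P_1(H)\times\cdots\times P_k(H)$. The sets $\{a\}$ and $\{b_1,\ldots,b_k\}$ each miss one of the predicates $P_i$, so they are admissible at $\ell$. Thus $Ca$ and $C\bar b$ are strong. They intersect in $C$, and $a$ is incident with no $b_i$. Proposition~\ref{prop:forking} and \eqref{eq:one-line} now give
\begin{equation}\label{eq:coding}
 a\ind_C\bar b
 \quad\Longleftrightarrow\quad
 Ca\bar b\text{ is strong}
 \quad\Longleftrightarrow\quad
 R(a,\bar b).
\end{equation}
Since $H$ is arbitrary, this proves (2).

The set $Ca\bar b\ell$ is strong, and its isomorphism type over $C$ depends only on whether $R(a,\bar b)$ holds. By Lemma~\ref{lem:reduct}(2), there are two types $p(x,\bar y)$ and $q(x,\bar y)$ over $C$, not depending on $H$, such that $(a,\bar b)$ realizes $p$ if $R(a,\bar b)$ holds and $q$ otherwise. They have the same restriction to $\bar y$, because $C\bar b$ is strong in both cases.

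Let $(a,\bar b)\models q$, so that $a\nind_C\bar b$. Suppose that $\varphi(x;\bar y)\in q$ and that $\varphi(x;\bar b)$ forks over $C$. If $(a',\bar b')\models p$, then $\varphi(x;\bar b')$ also forks over $C$, while $a'\ind_C\bar b'$. Hence $\neg\varphi\in p$. It follows that $\varphi$ agrees with $\neg R$ on $P_0(H)\times\cdots\times P_k(H)$ for every $H$ embedded as above. As the relation $R$ on $H$ is arbitrary, $\varphi$ has $\IP_k$. A formula with $\IP_k$ is unstable as a formula in $x$ and $\bar y$. This proves (3).

For (4), let $X_0,X_1,X_2$ be pairwise independent over $Z$. Put $C=\cl(Z)$ and $A_i=\cl(X_iZ)$. By Proposition~\ref{prop:forking}, any two of the $A_i$ are free over $C$. In particular $\cl(X_1X_2Z)=A_1\cup A_2$. This set meets $A_0$ in $C$, and there is no incidence between $A_0\setminus C$ and $(A_1\cup A_2)\setminus C$. By Lemma~\ref{lem:majority}, $A_0\cup A_1\cup A_2$ is strong. Thus $A_0$ and $A_1\cup A_2$ are free over $C$, that is, $X_0\ind_Z X_1X_2$.
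\end{proof}

\section{Optimality}\label{sec:optimality}

The level of dependence in Theorem~\ref{thm:main} cannot be lowered, since part (3) provides a formula with $\IP_k$. We now consider the geometric hypotheses. Following \cite{PW}, say that \emph{the forking relation is stable} in a simple theory if
\[
 a_0\ind_C b_1\quad\Longleftrightarrow\quad a_1\ind_C b_0
\]
for every $C$-indiscernible sequence $(a_i,b_i)_{i<\omega}$ of pairs of finite tuples.

This fails in $T_1$. To see this, take $C=\varnothing$ and let $H=\{a_i,b_i:i<\omega\}$ with $R(a_i,b_j)$ exactly when $i<j$. The sequence $(a_i,b_i)_{i<\omega}$ is indiscernible by \eqref{eq:one-line} and Lemma~\ref{lem:reduct}(2), and we can apply \eqref{eq:coding}.

\subsection{Total triviality}

\begin{prop}\label{prop:totally-trivial}
In a totally trivial simple theory, the forking relation is stable.
\end{prop}

\begin{proof}
Extend the given sequence to a $C$-indiscernible sequence indexed by $\mathbb Q$. As we may reverse the order, it suffices to prove that $a_1\ind_C b_0$ implies $a_0\ind_C b_1$.

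Let $J=\{b_j:j\in\mathbb Q,\ j<0\}$. We have $a_0\ind_C b_j$ for every $j<0$, so $a_0\ind_C J$ by total triviality and finite character. The sequence $b_1,b_2,\ldots$ is indiscernible over $CJa_0$. It is also independent over $CJ$, since each type $\tp(b_j/CJb_{j+1}\ldots b_n)$ with $j\geq1$ is finitely satisfiable in $J$. Thus every formula in $\tp(a_0/CJb_1)$ is consistent along a Morley sequence over $CJ$. By Kim's lemma \cite{Kim98}, $a_0\ind_{CJ}b_1$. Transitivity gives $a_0\ind_C b_1$.
\end{proof}

\subsection{Supersimplicity}
Recall that $a$ and $u$ are \emph{equidominant over $D$} if, for every set $X$, we have $X\ind_D a$ exactly when $X\ind_D u$. An element has \emph{weight one} over $D$ if it is not bounded over $D$ and no realization of a non-forking extension of its type, say to $E$, forks over $E$ with each of two $E$-independent sets. We use the decomposition of types into regular types, which have weight one.

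\begin{fact}[{\cite[Section~5.2]{Wagner}}]\label{fact:weight}
Let $T$ be supersimple, let $a$ be a finite tuple and let $C$ be a set. There are $D\supseteq C$ with $a\ind_C D$ and a finite $D$-independent tuple $\bar u$ of imaginaries, each of weight one over $D$, such that $a$ and $\bar u$ are equidominant over $D$.
\end{fact}

These properties persist over any $E\supseteq D$ with $a\ind_D E$. Indeed, $\bar u\ind_D E$ by equidominance, which preserves independence of $\bar u$ and the weights. Moreover,
\[
 X\ind_E a\ \Longleftrightarrow\ XE\ind_D a\ \Longleftrightarrow\ XE\ind_D\bar u\ \Longleftrightarrow\ X\ind_E\bar u .
\]

\begin{prop}\label{prop:supersimple}
In a trivial supersimple theory, the forking relation is stable.
\end{prop}

\begin{proof}
Suppose otherwise. After exchanging the roles of the $a_i$ and $b_i$ if necessary, we have a $C$-indiscernible sequence with $a_i\ind_C b_j$ for $i<j$ and $a_i\nind_C b_j$ for $i>j$.

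Apply Fact~\ref{fact:weight} to $a_0$ and $b_0$, and move the results by automorphisms over $C$. We obtain a set $D_i$ and a tuple $(u_i^s)_{s<m}$ for each $a_i$, and a set $D'_j$ and a tuple $(v_j^t)_{t<n}$ for each $b_j$, where $m,n$ do not depend on $i,j$. By extension, we can choose the sets $D_i,D'_j$ one after another so that each is independent over $C$ from the whole sequence together with the sets chosen before it. Let $E$ be their union.

Then $E$ is independent from the sequence over $C$, so $a_i\ind_E b_j$ is equivalent to $a_i\ind_C b_j$. Also $a_i\ind_{D_i}E$ and $b_j\ind_{D'_j}E$, so all the decompositions remain valid over $E$. By equidominance and Remark~\ref{rem:trivial},
\[
 a_i\ind_C b_j
 \quad\Longleftrightarrow\quad
 u_i^s\ind_E v_j^t\ \text{ for all }s<m\text{ and }t<n.
\]
By Ramsey's theorem, we may pass to a subsequence and fix $s,t$ such that $u_i^s\nind_E v_j^t$ for all $i>j$. Forking over $E$ is transitive on elements of weight one over $E$. From
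\[
 u_1^s\nind_E v_0^t,\qquad v_0^t\nind_E u_3^s,\qquad u_3^s\nind_E v_2^t
\]
we therefore get $u_1^s\nind_E v_2^t$. Hence $a_1\nind_C b_2$, a contradiction.
\end{proof}

\begin{remark}
It follows that $T_1$ is neither totally trivial nor supersimple, and that no trivial theory with an unstable forking relation can have either property. Proposition~\ref{prop:supersimple} concerns the forking relation and does not produce stable formulas. We do not know whether every trivial supersimple theory has stable forking in the sense of Definition~\ref{def:basic}.
\end{remark}

\end{document}
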